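# A short proof of localisation in a growth model with interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costa, Menshikov, Shcherbakov and Vachkovskaia proved that a growth process on a cycle, with site-dependent exponential reinforcement, almost surely localises at one site or at two adjacent sites. We give a short, self-contained proof in which one elementary inequality replaces their case analysis of the parameters. The proof works on every finite graph. It also determines exactly which limits have positive probability, and this corrects one sub-case of the original statement.

## 1. Introduction

Let $V$ be the vertex set of a finite simple graph with $N$ vertices, called sites. Write $i\sim j$ for adjacency, and fix parameters $\lambda_i>0$. For $x\in\mathbb Z_+^V$, $i\in V$ and $S\subseteq V$, define the rates
$$
\Gamma_i(x)=\exp\Big(\lambda_i\Big(x_i+\sum_{j\sim i}x_j\Big)\Big),\qquad \Gamma_S(x)=\sum_{i\in S}\Gamma_i(x).
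$$
The *growth process* $X(n)$ is the Markov chain that, in state $x$, adds one particle at site $i$ with probability $\Gamma_i(x)/\Gamma_V(x)$. Its law when $X(0)=x$ is denoted by $\mathsf P_x$.

### The theorem on the cycle

Take the cycle with $N\ge4$ sites, with indices modulo $N$. A site $k$ is a *local maximum* if $\lambda_k>\max(\lambda_{k-1},\lambda_{k+1})$. For $r\in\mathbb Z$, call $(k,r)$ *admissible* if $\lambda_k=\lambda_{k+1}=:\lambda$ and
$$
\lambda_{k-1}<\lambda(1+e^{\lambda r}),\qquad \lambda_{k+2}<\lambda(1+e^{-\lambda r}). \tag{1}
$$
Define two kinds of events.

- $E_k$: $X_i(n)\to\infty$ if and only if $i=k$.
- $E_{k,r}$: $X_i(n)\to\infty$ if and only if $i\in\{k,k+1\}$, and moreover
$$X_{k+2}(n)-X_{k-1}(n)\to r,\qquad X_{k+1}(n)/X_k(n)\to e^{\lambda_k r}.$$

**Theorem 1.** *On the cycle, consider the events $E_k$ with $k$ a local maximum and the events $E_{k,r}$ with $(k,r)$ admissible. For every initial state, each of these events has positive probability, and almost surely exactly one of them occurs.*

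This is the main theorem of Costa, Menshikov, Shcherbakov and Vachkovskaia [1, Theorem 1], with the possible values of $r$ made explicit and with one necessary correction.

To compare the statements, let $\lambda_k=\lambda_{k+1}=\lambda$. Condition (1) says that $z_1<r<z_2$, where
$$
z_1=\frac1\lambda\log\frac{\lambda_{k-1}-\lambda}{\lambda},\qquad z_2=\frac1\lambda\log\frac{\lambda}{\lambda_{k+2}-\lambda}.
$$
Here $z_1=-\infty$ if $\lambda_{k-1}\le\lambda$, and $z_2=+\infty$ if $\lambda_{k+2}\le\lambda$. In either of these cases an admissible $r$ exists. Otherwise the pair is a local minimum, and
$$
z_1<z_2\iff \lambda>\frac{\lambda_{k-1}\lambda_{k+2}}{\lambda_{k-1}+\lambda_{k+2}}.
$$
In [1] such a pair is of *type 1* if this inequality holds, and of *type 2* if not. The theorem there asserts a positive probability of localisation for every adjacent pair with equal parameters that is not of type 2.

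Thus Theorem 1 contains every assertion of [1, Theorem 1] except positivity for a type 1 pair whose interval $(z_1,z_2)$ contains no integer, and it shows that this assertion is false. For example, take $N=4$ and parameters $(\frac52,1,1,\frac32)$. The pair $\{2,3\}$ is of type 1, but $(z_1,z_2)=(\log\frac32,\log2)\subset(0,1)$, so localisation on this pair has probability zero. The slip is only in the statement: [1, Lemma 6(3)] gives the same conclusion.

### Arbitrary graphs

A *flat clique* is a nonempty set $S$ of pairwise adjacent sites that share one parameter $\lambda$. Given a state $x$, put $p_i=\Gamma_i(x)/\Gamma_S(x)$ for $i\in S$. Call $S$ *stable at $x$* if
$$
\lambda_j\sum_{i\in S:\ i\sim j}p_i<\lambda\qquad\text{for every }j\notin S. \tag{2}
$$

**Theorem 2.** *On any finite graph, and for any initial state $x$, the following hold.*

*(a) A flat clique $S$ has positive probability of receiving all the new particles if and only if it is stable at $x$. Almost surely on that event, $X_i(n)/n\to p_i$ for every $i\in S$.*

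*(b) Almost surely, some flat clique receives all but finitely many particles.*

### Previous work and what is new

Shcherbakov and Volkov [3, Theorem 3] treated the cycle with constant $\lambda_i$. Menshikov and Shcherbakov [2] treated arbitrary connected graphs with site-independent parameters. They show that a greedily chosen clique receives all the particles with probability bounded below uniformly in $x$, a property that can fail when the parameters differ. See also the survey [4].

For site-dependent parameters, the only proof I know is that of [1]. It uses eight lemmas, eight propositions and a corollary. Local maxima, monotone points, saddles, plateaux and several kinds of local minima are treated separately. So are negative, positive and zero drift of certain auxiliary random walks.

We keep the general plan of [1]: compare the process with independent trials, and show that with uniformly positive probability it either localises or moves its maximal rate to a site with a larger parameter. The drift criterion (2) also comes from [1], in the case of the cycle. The greedy clique comes from [2].

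The new step is to obtain the uniform bound from a single inequality, Lemma 3, which holds *whatever the drift*. This removes the classification of parameter shapes, the stochastic domination and time-reversal arguments, and the separate treatment of critical cases. To my knowledge, Theorem 2 is also new for site-dependent parameters on general graphs.

Besides the Markov property, Jensen's inequality and the strong law of large numbers, we use two textbook facts.

- **Chung–Fuchs recurrence** [5]. A real random walk with i.i.d. mean-zero steps almost surely returns infinitely often to every neighbourhood of its starting point.
- **Lévy's zero–one law** [6, Chapter 14]. If an event $L$ is determined by the path of $X$, then $\mathsf P(L\mid X(0),\dots,X(n))\to\mathbf 1_L$ almost surely.

## 2. An inequality for products

Sums and products over $n<\tau$ start at $n=0$.

**Lemma 3.** *Let $\xi_1,\xi_2,\dots$ be i.i.d. with values in a finite set, and let $\zeta$ be a positive function on that set. Put $R(n)=R(0)\,\zeta(\xi_1)\cdots\zeta(\xi_n)$, where $R(0)>0$ is a constant. Let $\tau\le\infty$ be a stopping time for $(\xi_n)$, and let $b$ be a constant such that $R(n)\le b$ for all finite $n\le\tau$. Then*
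$$
\mathsf E\Big[\big(\sqrt{\zeta(\xi_1)}-1\big)^2\Big]\cdot\mathsf E\sum_{n<\tau}R(n)\le 3b.
$$

*Proof.* By scaling and monotone convergence, we may assume that $b=1$ and that $\tau$ is bounded. Write $Z=\zeta(\xi_1)$ and $H=\mathsf E\sum_{n<\tau}R(n)$, and let $t\in\{\frac12,1\}$. Both $R(n)$ and $\{n<\tau\}$ are determined by $\xi_1,\dots,\xi_n$, so telescoping gives
$$
\mathsf E[R(\tau)^t]-R(0)^t=(\mathsf E[Z^t]-1)\;\mathsf E\sum_{n<\tau}R(n)^t .
$$
The left side lies in $[-1,1]$, and $R(n)^t\ge R(n)$ for $n<\tau$. Hence $|\mathsf E[Z^t]-1|\,H\le1$ for both values of $t$. The identity
$$
(\sqrt Z-1)^2=(Z-1)-2(\sqrt Z-1)
$$
now gives $\mathsf E[(\sqrt Z-1)^2]\,H\le 3$. ∎

Passing to square roots is a device familiar from Kakutani's theorem on product martingales [6, Chapter 14].

## 3. Staying in a flat clique: proof of Theorem 2(a)

Fix a state $x$ and a flat clique $S$ with parameter $\lambda$. A particle placed in $S$ multiplies every rate in $S$ by $e^\lambda$, so it leaves the proportions $p_i$ unchanged.

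Let $\xi_1,\xi_2,\dots$ be i.i.d. with law $(p_i)_{i\in S}$, and let $Y(n)$ be the state obtained from $x$ by adding particles at $\xi_1,\dots,\xi_n$. For $j\notin S$, put
$$
R_j(n)=\frac{\Gamma_j(Y(n))}{\Gamma_S(Y(n))}.
$$
Then
$$
R_j(n+1)=R_j(n)\,\zeta_j(\xi_{n+1}),\qquad
\zeta_j(i)=\begin{cases}e^{\lambda_j-\lambda}&\text{if } i\sim j,\\ e^{-\lambda}&\text{otherwise.}\end{cases} \tag{3}
$$
From the state $Y(n)$, the growth process puts its next particle in $S$ with probability
$$
q_n=\Big(1+\sum_{j\notin S}R_j(n)\Big)^{-1}.
$$

We can therefore build $X$ from $Y$. Given $Y$, toss independent coins numbered $0,1,2,\dots$, with coin $n$ showing heads with probability $q_n$. Let $\sigma\le\infty$ be the number of the first coin showing tails, and set $X(n)=Y(n)$ for $n\le\sigma$. If $\sigma<\infty$, place particle $\sigma+1$ outside $S$ with probabilities proportional to the rates, and then continue by the original rule, using fresh randomness.

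Given the path of $X$ up to time $n$, on $\{\sigma\ge n\}$ the next particle goes to $i\in S$ with probability $q_np_i=\Gamma_i(X(n))/\Gamma_V(X(n))$. The sites outside $S$ share the remaining probability in proportion to their rates. So $X$ has law $\mathsf P_x$, and $\{\sigma=\infty\}$ is the event that $S$ receives all the new particles. Since $1+u\le e^u$, for $0\le m\le\infty$ we have
$$
\mathsf P(\sigma\ge m\mid Y)=\prod_{n<m}q_n\ \ge\ \exp\Big(-\sum_{j\notin S}\ \sum_{n<m}R_j(n)\Big). \tag{4}
$$

By (3), each $\log R_j(n)$ is a random walk with bounded i.i.d. steps. Condition (2) says exactly that all these walks have negative drift.

If (2) holds, the strong law shows that every $R_j(n)$ decays exponentially almost surely. Then (4) gives $\mathsf P(\sigma=\infty)>0$.

If (2) fails, some walk $\log R_j(n)$ has nonnegative drift. By the strong law or by recurrence, almost surely $R_j(n)\not\to0$. Then $q_n\not\to1$, so $\prod_nq_n=0$ and $\mathsf P(\sigma=\infty)=0$.

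Finally, $X=Y$ on $\{\sigma=\infty\}$, and $Y_i(n)/n\to p_i$ almost surely for $i\in S$. ∎

## 4. Localisation: proof of Theorem 2(b)

Let $L$ be the event that some flat clique receives all but finitely many particles. Define the *level* $\ell(x)$ of a state $x$ as the largest parameter among the sites of maximal rate at $x$. Let
$$
T=\inf\{n:\ \ell(X(n))>\ell(X(0))\},\qquad \inf\emptyset=\infty.
$$

**Lemma 4.** *There is $\varepsilon\in(0,1)$ such that $\mathsf P_x(L\cup\{T<\infty\})\ge\varepsilon$ for every $x$.*

*Proof.* Let $K=\max_i e^{\lambda_i}$. Let $\delta>0$ be the minimum of $(e^{s/2}-1)^2$ over the finitely many nonzero numbers $s$ of the form $-\lambda_i$ or $\lambda_j-\lambda_i$. Neither constant depends on $x$.

*Choice of the clique.* Put $\lambda=\ell(x)$. List the sites with parameter $\lambda$ in order of nonincreasing rate at $x$, and keep each site that is adjacent to all those kept before it. The kept sites form a flat clique $S$, for which we use the construction of Section 3. The first site listed is kept and has maximal rate, so $R_j(0)\le1$ for all $j\notin S$. Define the stopping time
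$$
\tau=\inf\{n:\ R_j(n)>1\text{ for some }j\notin S\}\ \ge 1 .
$$

*The event $\{\sigma\ge\tau\}$ is contained in $L\cup\{T<\infty\}$.* Suppose that $\sigma\ge\tau$. If $\tau=\infty$, then $L$ occurs. If $\tau<\infty$, then in the state $X(\tau)=Y(\tau)$ the maximal rate exceeds $\Gamma_S$. So every site $j$ of maximal rate lies outside $S$ and satisfies $R_j(\tau)>1\ge R_j(0)$. By (3), $R_j$ can increase only if $\lambda_j>\lambda$. Hence $T\le\tau$.

*A uniform bound.* We claim that
$$
\mathsf E\sum_{n<\tau}R_j(n)\le \frac{3K}{\delta}\qquad\text{for every }j\notin S. \tag{5}
$$

- Suppose that $\lambda_j\ne\lambda$. By (3), $(\sqrt{\zeta_j}-1)^2\ge\delta$ and $\zeta_j\le K$ everywhere. In particular, $R_j(n)\le K$ for $n\le\tau$. Lemma 3 with $b=K$ gives (5).

- Suppose that $\lambda_j=\lambda$. Then $j$ was listed but not kept, so some $i\in S$ is not adjacent to $j$ and has $\Gamma_i(x)\ge\Gamma_j(x)$. By (3), $R_j(n)\le R_j(0)\le p_i$ for all $n$. Since $\zeta_j(i)=e^{-\lambda}$, we also have $\mathsf E[(\sqrt{\zeta_j(\xi_1)}-1)^2]\ge p_i\delta$. Lemma 3 with $b=p_i$ bounds the left side of (5) by $3/\delta\le 3K/\delta$.

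As $\tau$ is determined by $Y$, we may take $m=\tau$ in (4). Jensen's inequality and (5) give
$$
\mathsf P(\sigma\ge\tau)\ \ge\ \exp\Big(-\sum_{j\notin S}\mathsf E\sum_{n<\tau}R_j(n)\Big)\ \ge\ e^{-3NK/\delta}=:\varepsilon. \qquad ∎
$$

To finish, put $h(x)=\mathsf P_x(L)$, and let $d(x)\in\{1,\dots,N\}$ be the number of distinct parameter values that are at least $\ell(x)$. We show by induction on $d(x)$ that $h(x)\ge\varepsilon^{d(x)}$.

The event $L$ is invariant under time shifts, and $d(X(T))\le d(x)-1$ when $T<\infty$. The strong Markov property, the induction hypothesis and Lemma 4 give
$$
\begin{aligned}
h(x)&=\mathsf P_x(L,\ T=\infty)+\mathsf E_x\big[h(X(T));\ T<\infty\big]\\
&\ge\varepsilon^{d(x)-1}\,\mathsf P_x(L\cup\{T<\infty\})\ \ge\ \varepsilon^{d(x)}.
\end{aligned}
$$
This also covers the base case $d(x)=1$, where $T=\infty$ and the second term is absent.

Consequently $\mathsf P_x(L\mid X(0),\dots,X(n))=h(X(n))\ge\varepsilon^N$ for all $n$. By Lévy's zero–one law, $\mathbf 1_L\ge\varepsilon^N>0$ almost surely. Hence $\mathsf P_x(L)=1$. ∎

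## 5. The cycle: proof of Theorem 1

Since $N\ge4$, the flat cliques are the single sites and the pairs $\{k,k+1\}$ with $\lambda_k=\lambda_{k+1}$. Condition (2) is automatic for a site $j$ with no neighbour in $S$. At any state $y$, stability therefore reads as follows.

- The set $\{k\}$ is stable exactly when $k$ is a local maximum.

- For a flat pair $\{k,k+1\}$ with parameter $\lambda$, put $r=y_{k+2}-y_{k-1}$. Then $p_{k+1}/p_k=e^{\lambda r}$, so $1/p_k=1+e^{\lambda r}$ and $1/p_{k+1}=1+e^{-\lambda r}$. Stability means $\lambda_{k-1}p_k<\lambda$ and $\lambda_{k+2}p_{k+1}<\lambda$, which is (1).

By Theorem 2(b), almost surely there are a time $m$, a state $y$ and a flat clique $S$ such that $X(m)=y$ and all later particles go to $S$. There are countably many triples $(m,y,S)$. For each fixed triple, apply the Markov property at time $m$ and Theorem 2(a). Outside a null set, $S$ is then stable at $y$, and $X_i(n)/n\to\Gamma_i(y)/\Gamma_S(y)>0$ for $i\in S$, while all other coordinates are constant from time $m$ on. So either $E_k$ occurs with $k$ a local maximum, or $E_{k,r}$ occurs with $(k,r)$ admissible. These events are disjoint, so exactly one occurs.

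It remains to check positivity. If $k$ is a local maximum, Theorem 2(a) gives $\mathsf P_x(E_k)>0$. If $(k,r)$ is admissible, add finitely many particles to $x$, at $k-1$ or at $k+2$, to obtain a state $y$ with $y_{k+2}-y_{k-1}=r$. The process reaches $y$ with positive probability, since all rates are positive. The pair $\{k,k+1\}$ is stable at $y$, so Theorem 2(a) gives $\mathsf P_x(E_{k,r})>0$. ∎
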